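\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\title{Standing waves of large energy for nonlinear Helmholtz equations with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider standing waves of the nonlinear Helmholtz equation $-\Delta u-\kappa^2u=Q(x)|u|^{p-2}u$ in $\R^N$, $N\ge3$, that is, solutions given by critical points of the dual functional of Ev\'equoz and Weth. At the Sobolev exponent and for periodic $Q$, one such solution was known to exist when $N\ge4$ and $Q$ is flat at a maximum point. For $N=3$ the mountain pass level is never critical, and existence was open. We prove that there are infinitely many standing waves for every bounded periodic $Q\ge0$, $Q\not\equiv0$, every $N\ge3$ and every $2(N+1)/(N-1)<p\le 2N/(N-2)$. Their energies meet every interval $[E,CE]$ with $E$ large. The proof treats the dual equation as a nonlinear eigenvalue problem whose min--max levels are labelled by the Fadell--Rabinowitz cohomological index. A scaling argument shows that the energy at the $k$-th level is sublinear in $k$. On the other hand, concentration and splitting into small pieces can only produce a Morse index that is linear in the energy. We also treat coefficients that vanish at infinity.

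\bigskip

\noindent\textbf{Keywords:} nonlinear Helmholtz equation; critical Sobolev exponent; nonlinear eigenvalues; cohomological index; dual variational method.

\medskip

\noindent\textbf{MSC 2020:} \textit{Primary:} 35J05, 35J20, 35B33; \textit{Secondary:} 35P30, 47B10, 58E05.
\end{abstract}

\tableofcontents

\section{Introduction}

Time-harmonic waves in a medium whose response depends on the intensity of the field, as in nonlinear optics and acoustics, are modelled by \emph{nonlinear Helmholtz equations}. For instance, inserting $\psi(t,x)=e^{-i\kappa^2t}u(x)$ into the inhomogeneous Schr\"odinger equation
\[
i\partial_t\psi+\Delta\psi+Q(x)|\psi|^{p-2}\psi=0,\qquad (t,x)\in\R\times\R^N,
\]
leads to
\begin{equation}\label{NLH}
-\Delta u-\kappa^2u=Q(x)|u|^{p-2}u\qquad\text{in }\R^N.
\end{equation}
The number $\kappa^2>0$ lies in the continuous spectrum of $-\Delta$. Solutions oscillate and decay slowly, so the usual energy functional on $H^1(\R^N)$ is of no use. Two exponents govern the theory: the Stein--Tomas exponent and the Sobolev exponent,
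\[
p_*=\frac{2(N+1)}{N-1},\qquad 2^*=\frac{2N}{N-2}.
\]

Small solutions of \eqref{NLH}, close to a prescribed solution of the linear equation, were constructed by Guti\'errez \cite{Gu} and Mandel \cite{Ma}. Radial solutions for radial coefficients were studied in \cite{EW14,MMP}. Ev\'equoz and Weth \cite{EW} introduced a dual variational method that produces real solutions with no free wave component. We call these \emph{standing waves}; they cannot be small. For $p_*<p<2^*$ they found one standing wave when $Q$ is periodic, and infinitely many when $Q$ vanishes at infinity. In the same range, Ev\'equoz obtained infinitely many geometrically distinct standing waves for periodic $Q$ \cite{Ev1} and studied the limit $\kappa\to\infty$ \cite{Ev2}. Coefficients that change sign or have block-radial symmetry are treated in \cite{MSY,WY}.

The case $p=2^*$ was considered by Ev\'equoz and Ye\c{s}il \cite{EY}, and theirs is the closest work to ours. Following Brezis and Nirenberg \cite{BN}, they compare the mountain pass level with the energy of one bubble. This gives a standing wave when $N\ge4$ and $Q$ is asymptotically periodic and sufficiently flat at a maximum point. For $N=3$ they prove that the two levels coincide and that the mountain pass level is not critical, whatever the bounded coefficient $Q\ge0$. The following question was therefore left open.

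\begin{quote}
\emph{Does $-\Delta u-\kappa^2u=Q(x)u^5$ have a nontrivial standing wave in $\R^3$ for every periodic coefficient $Q\ge0$, $Q\not\equiv0$?}
\end{quote}

As far as we know, existence was also open for $N\ge4$ without the flatness condition, and no multiplicity result was available at $p=2^*$ for a general periodic $Q$. We settle these three questions. Our standing assumptions are
\begin{equation}\tag{$\mathcal H$}\label{H}
\begin{gathered}
N\ge3,\qquad \kappa>0,\qquad p_*<p\le2^*,\qquad 0\le Q\in L^\infty(\R^N),\qquad Q\not\equiv0,\\
\text{$Q$ is invariant under a discrete group $\Gamma\subset\R^N$ of translations,}\\
\text{and }\ Q(x)\to0\ \text{ as }\ \dist(x,\Gamma)\to\infty .
\end{gathered}
\end{equation}
A function or a set is called \emph{periodic} if it is invariant under a lattice of rank $N$. For such $\Gamma$ the last condition is void, while for $\Gamma=\{0\}$ it says that $Q$ vanishes at infinity.

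Our formulation in terms of nonlinear eigenvalues follows Gloss, Perera and Ribeiro \cite{GPR}, who build on the theory of Mercuri and Perera \cite{MP}. They attach a nonlinear eigenvalue problem to an inhomogeneous Schr\"odinger equation, label its min--max levels by the cohomological index of Fadell and Rabinowitz \cite{FR}, and decide which solutions exist by comparing scaling exponents. In their critical problems the levels are kept below the first concentration threshold. By \cite{EY}, there is nothing below that threshold in our three-dimensional problem, so we work far above it.

The comparison we make is the following. By dilating wave packets we show that the $k$-th level has energy $O(k^\gamma)$ with $\gamma<1$; for $N=3$ and $p=6$ one has $\gamma=3/4$. The cohomological index provides approximate solutions below this level with Morse index at least $k-1$. If they consisted only of bubbles, a vanishing part and distant pieces of bounded energy, their Morse index would be $O(k^\gamma)$. Hence some weak limit of their translates is a solution of large energy. No classification of bubbles is needed.

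The combination of Morse index bounds for symmetric min--max points with the Cwikel--Lieb--Rozenblum inequality is due to Bahri and Lions \cite{BL} and Tanaka \cite{Ta}, who used it to bound critical values from below. We also rely on the resolvent estimates of Kenig, Ruiz and Sogge \cite{KRS} and of Frank and Sabin \cite{FS}. Our Lemma~\ref{count} can be seen as a quantitative counterpart of the nonvanishing theorems in \cite{EW,EY}.

\subsection{Variational framework}

The substitution
\begin{equation}\label{normalize}
u(x)=\Big(\frac{\kappa^2}{\|Q\|_\infty}\Big)^{\frac1{p-2}}\tilde u(\kappa x),\qquad \tilde Q(x)=\frac{Q(x/\kappa)}{\|Q\|_\infty}
\end{equation}
preserves \eqref{H} and reduces \eqref{NLH} to the case
\begin{equation}\label{normalized}
\kappa=1,\qquad\|Q\|_\infty=1 .
\end{equation}
All the objects below refer to this normalized problem. We write $\|\cdot\|_s$ for the norm of $L^s=L^s(\R^N)$, $s'$ for the conjugate exponent, and $\langle f,g\rangle=\int fg\,dx$.

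Let $\bR$ be convolution with the real, even fundamental solution of $-\Delta-1$,
\[
\Psi(x)=-\tfrac14(2\pi|x|)^{\frac{2-N}2}Y_{\frac{N-2}2}(|x|),
\]
where $Y_\nu$ is the Bessel function of the second kind. For $N=3$ this is $\cos|x|/(4\pi|x|)$. The operator $\bR$ is symmetric and bounded from $L^{p'}$ to $L^p$. A \emph{standing wave} is a real function $u\in L^p$ such that
\begin{equation}\label{SW}
u=\bR\big(Q|u|^{p-2}u\big).
\end{equation}
It belongs to $W^{2,p}(\R^N)$ and solves \eqref{NLH}; see \cite{EW} and \cite[Section 3.1]{EY}. Its \emph{energy} is
\[
\cE(u)=\int_{\R^N}Q|u|^p\,dx .
\]
The substitution \eqref{normalize} multiplies all energies by the same constant.

Put $S=Q^{1/p}$ and $Kv=S\,\bR(Sv)$. Through $v=S^{p-1}|u|^{p-2}u$, standing waves correspond to the critical points of the dual functional
\[
\Phi(v)=\frac1{p'}\|v\|_{p'}^{p'}-\frac12\langle Kv,v\rangle,\qquad v\in L^{p'},
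\]
and then $\Phi(v)=(\frac12-\frac1p)\cE(u)$. The associated nonlinear eigenvalue problem is
\begin{equation}\label{EP}
|v|^{p'-2}v=\lambda\|v\|_{p'}^{p'-2}Kv,\qquad v\in\cM:=\{v\in L^{p'}:\langle Kv,v\rangle=1\}.
\end{equation}
Set
\begin{equation}\label{exponents}
q=\frac p{p-2}\in\Big[\frac N2,\frac{N+1}2\Big),\qquad \alpha=\frac{(N-1)q}{N-q},\qquad\beta=\frac\alpha q-1=\frac{q-1}{N-q}>0 .
\end{equation}
If $v$ solves \eqref{EP}, then $\lambda=\|v\|_{p'}^2$, and a multiple of $v$ gives a standing wave of energy $\lambda^q$. Let $\mathcal F_k$ be the class of compact symmetric sets $Y\subset\cM$ with cohomological index $i(Y)\ge k$, and define
\begin{equation}\label{lambdak}
\lambda_k=\inf_{Y\in\mathcal F_k}\ \max_{v\in Y}\|v\|_{p'}^2,\qquad k\ge1 .
\end{equation}
These levels need not be eigenvalues. By \cite{EY}, $\lambda_1$ is not one when $N=3$ and $p=6$.

\subsection{Main theorems}

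Our first theorem answers the question above. It requires no continuity or flatness of $Q$ and no restriction on $\kappa$.

\begin{theorem}\label{T1}
Let $N\ge3$, $p=2^*$ and $\kappa>0$. Let $Q\in L^\infty(\R^N)$ be periodic, with $Q\ge0$ and $Q\not\equiv0$. Then \eqref{NLH} has a sequence $(u_n)$ of standing waves with $\cE(u_n)\to\infty$.
\end{theorem}

The energy is invariant under the translations in $\Gamma$, so infinitely many of these solutions are geometrically distinct. The next result locates their energies. It adds this information to the multiplicity theorem of \cite{Ev1} in the subcritical range as well.

\begin{theorem}\label{T2}
Assume \eqref{H} and let $Q$ be periodic. There is $C>1$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $E\ge C$ there is a standing wave $u$ with $E\le\cE(u)\le CE$.
\item $C^{-1}k^{1/\alpha}\le\lambda_k\le Ck^{1/\alpha}$ for all $k\ge1$.
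\end{enumerate}
\end{theorem}

We turn to coefficients that are not periodic. A potential of height $1/L$ changes the phase of a wave of unit frequency by a fixed amount over a distance $L$. This suggests the following definition, whose terminology is borrowed from \cite{GPR,MP}.

\begin{definition}\label{adm}
Let $A\subset\R^N$ be a periodic set of positive measure; $A=\R^N$ is allowed. A pair $(\theta,L)\in(0,1]\times(0,\infty)$ is \emph{$A$-admissible} if, for some $x_0\in\R^N$,
\[
Q\ge\theta\|Q\|_\infty\quad\text{a.e. in }A\cap\big(x_0+(-L,L)^N\big).
\]
We say that $Q$ is \emph{superscaled} if, for some such $A$, the product $\theta L$ is unbounded on the set of $A$-admissible pairs.
\end{definition}

\begin{theorem}\label{T3}
Assume \eqref{H}. If $Q$ is superscaled, then \eqref{NLH} has a sequence $(u_n)$ of standing waves with $\cE(u_n)\to\infty$.
\end{theorem}

\begin{corollary}\label{C4}
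Assume \eqref{H}, and suppose that $|x|Q(x)\to\infty$ as $|x|\to\infty$ within some nonempty open cone. Then the conclusion of Theorem~\ref{T3} holds. In particular, it holds if $Q$ vanishes at infinity and $Q(x)\ge c|x|^{-a}$ for large $|x|$, with $c>0$ and $a<1$.
\end{corollary}

Coefficients that decay faster, or have compact support, can be handled when the wave number is large.

\begin{theorem}\label{T5}
Assume \eqref{H}, and suppose that $Q$ is bounded away from zero on some ball. There are $c,\kappa_0>0$ such that, for every $\kappa\ge\kappa_0$, equation \eqref{NLH} has at least $c\log\kappa$ pairs of nontrivial standing waves with distinct energies.
\end{theorem}

Some condition on $Q$ at infinity is necessary in these results; see Proposition~\ref{nonex}. We do not treat the endpoint $p=p_*$, which is raised as an open problem in \cite{EY}, nor coefficients that are only asymptotic to a nonzero periodic function.

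\subsection*{Organization of the paper}

Section~\ref{S2} collects the resolvent estimates, proves the eigenvalue count on which the paper rests, and gives a nonexistence result. In Section~\ref{S3} we bound the levels \eqref{lambdak} from above by scaling, and construct approximate eigenfunctions of large Morse index. The main theorems are proved in Section~\ref{S4}. The appendix, Section~\ref{S5}, contains a finite-dimensional lemma from Morse theory.

\section{Preliminaries}\label{S2}

From now on \eqref{normalized} is in force. Unless stated otherwise, the constants $c,C$ depend only on $N$ and $p$.

\subsection{Resolvent estimates}

For a compact operator $B$ on $L^2$, let $\|B\|_{\mathfrak S^\sigma}$ be its Schatten norm and $n(t;B)$ the number of its singular values that are at least $t$. We use the standard inequalities (see \cite{Si})
\begin{equation}\label{KyFan}
n(t_1+t_2;B_1+B_2)\le n(t_1;B_1)+n(t_2;B_2),\qquad n(t;B)\le t^{-\sigma}\|B\|_{\mathfrak S^\sigma}^\sigma .
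\end{equation}

\begin{proposition}[{\cite[Theorem 2.3]{KRS}, \cite[Theorem 12]{FS}}]\label{res}
Let $N\ge3$ and $z\in\mathbb C\setminus[0,\infty)$ with $\frac12\le|z|\le2$. Then
\[
\|(-\Delta-z)^{-1}f\|_s\le C\|f\|_{s'}\qquad\text{for }p_*\le s\le2^*,
\]
and, for $q$ and $\alpha$ as in \eqref{exponents},
\[
\|W_1(-\Delta-z)^{-1}W_2\|_{\mathfrak S^\alpha}\le C\|W_1\|_{2q}\|W_2\|_{2q}.
\]
The constants do not depend on $z$.
\end{proposition}

The operator $\bR$ is the weak limit, as $\varepsilon\to0^+$, of
\begin{equation}\label{LAP}
\tfrac12\big[(-\Delta-1-i\varepsilon)^{-1}+(-\Delta-1+i\varepsilon)^{-1}\big].
\end{equation}
By lower semicontinuity of the norms, both estimates hold for $\bR$. When $N=3$ and $p=6$ we have $\alpha=2$, and the Schatten bound is just the Hardy--Littlewood--Sobolev inequality.

We split the resolvent as
\[
\bR=\bG+\bT,\qquad \bG=(1-\Delta)^{-1}.
\]
Proposition~\ref{res} gives
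\begin{equation}\label{TS}
\|W_1\bT W_2\|_{\mathfrak S^\alpha}\le C\|W_1\|_{2q}\|W_2\|_{2q}.
\end{equation}
By the asymptotics of Bessel functions, the convolution kernel of $\bT$ is bounded by $C|x|^{(1-N)/2}$ for $|x|\ge1$. Unlike $\bR$, the operator $\bT$ is also bounded beyond the Sobolev exponent.

\begin{lemma}\label{Tbound}
Let $\bar q=(N+1)/2$. There is $\underline q\in(1,N/2)$ such that, for $q_1,q_2\in[\underline q,\bar q]$ and $0\le U_j\in L^{q_j}$,
\[
\big\|U_1^{1/2}\,\bT\,U_2^{1/2}\big\|_{L^2\to L^2}\le C\|U_1\|_{q_1}^{1/2}\|U_2\|_{q_2}^{1/2}.
\]
\end{lemma}

\begin{proof}
Comparing Fourier symbols, we see that $\bT=2\,\bG^{1/2}\bR\,\bG^{1/2}$. Since $\frac1{p_*}-\frac1{2^*}=\frac1{N(N+1)}$, there is $p_0\in(2^*,\infty)$ with $\frac1{p_*}-\frac1{p_0}<\frac1N$. The kernel of $\bG^{1/2}$ lies in $L^\sigma$ for $1\le\sigma<N/(N-1)$. By Young's inequality, $\bG^{1/2}$ is bounded from $L^{p_*}$ to $L^s$ and from $L^{s'}$ to $L^{p_*'}$ for all $s\in[p_*,p_0]$.

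As $\bR$ is bounded from $L^{p_*'}$ to $L^{p_*}$, it follows that $\bT$ is bounded from $L^{s_2'}$ to $L^{s_1}$ for all $s_1,s_2\in[p_*,p_0]$. The claim now follows from H\"older's inequality, with $q_j=s_j/(s_j-2)$ and $\underline q=p_0/(p_0-2)$.
\end{proof}

\subsection{Counting eigenvalues}

For $0\le U\in L^q$, let $\cN(U)$ be the number of eigenvalues $\ge1$ of the compact self-adjoint operator $U^{1/2}\bR\,U^{1/2}$ on $L^2$. By Proposition~\ref{res},
\begin{equation}\label{global}
\cN(U)\le C\|U\|_q^\alpha=C\Big(\int U^q\,dx\Big)^{1+\beta}.
\end{equation}
The next lemma shows that $\cN(U)$ can be much larger than $\int U^q$ only if a large part of this integral comes from a bounded region and from bounded values of $U$.

\begin{lemma}\label{count}
There is $C_1=C_1(N,p)$ with the following property. For every $E>0$ there are $r,M>0$ such that every $U\ge0$ with $\int U^q\,dx\le E$ satisfies
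\[
\cN(U)\le C_1E\,\big(1+m(U)^\beta\big),\qquad\text{where}\quad m(U)=\sup_{y\in\R^N}\int_{B_r(y)}\min\{U,M\}^q\,dx .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the operator $\bG$.} By the Birman--Schwinger principle, $n(\frac12;U^{1/2}\bG U^{1/2})$ is the number of eigenvalues $\le-1$ of $-\Delta-2U$. This is at most the number of negative eigenvalues of $-\Delta-(2U-\frac12)_+$. The Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS} states that $-\Delta-V$ has at most $C\int V_+^{N/2}$ negative eigenvalues. Since $q\ge N/2$, we obtain
\begin{equation}\label{step1}
n\big(\tfrac12;U^{1/2}\bG U^{1/2}\big)\le C\int_{\{U>1/4\}}U^{N/2}\,dx\le CE .
\end{equation}

\emph{Step 2: small and large values of $U$.} For $M>1$, let $U_-$, $U_0$ and $U_+$ be the restrictions of $U$ to the sets $\{U<1/M\}$, $\{1/M\le U\le M\}$ and $\{U>M\}$, extended by zero. Since $\underline q<q<\bar q$,
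\[
\int U_-^{\bar q}\,dx\le M^{q-\bar q}E,\qquad \int U_+^{\underline q}\,dx\le M^{\underline q-q}E,\qquad\int U_0\,dx\le M^{q-1}E .
\]
Put $B=U_0^{1/2}\bT U_0^{1/2}$. Then
\[
U^{1/2}\bT U^{1/2}-B=(U_-^{1/2}+U_+^{1/2})\,\bT\,U^{1/2}+U_0^{1/2}\,\bT\,(U_-^{1/2}+U_+^{1/2}).
\]
By Lemma~\ref{Tbound} we can fix $M$, depending only on $E$, $N$ and $p$, so that this operator has norm less than $1/8$.

\emph{Step 3: distant interactions.} For $\ell\ge1$ and $a\in\Z^N$, let $\mathbf 1_a$ be the indicator function of the cube $\ell(a+[0,1)^N)$. Write $B=B'+B''$, where
\[
B'=\sum_{e\in\{-1,0,1\}^N}B_e,\qquad B_e=\sum_{a\in\Z^N}\mathbf 1_aB\,\mathbf 1_{a+e}.
\]
The kernel of $B''$ vanishes where $|x-y|<\ell$. Therefore
\[
\|B''\|_{\mathfrak S^2}\le C\ell^{\frac{1-N}2}\int U_0\,dx\le C\ell^{\frac{1-N}2}M^{q-1}E .
\]
Fix $\ell$ so that the right-hand side is less than $1/8$, and put $r=\sqrt N\,\ell$.

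\emph{Step 4: neighbouring cubes.} Let $m_a=\int\mathbf 1_aU_0^q\,dx$. Then $m_a\le m(U)$ and $\sum_am_a\le E$. For fixed $e$, the blocks of $B_e$ act on mutually orthogonal subspaces and have mutually orthogonal ranges. By \eqref{TS} and the Cauchy--Schwarz inequality,
\[
\|B_e\|_{\mathfrak S^\alpha}^\alpha=\sum_a\|\mathbf 1_aB\,\mathbf 1_{a+e}\|_{\mathfrak S^\alpha}^\alpha\le C\sum_a(m_am_{a+e})^{\frac\alpha{2q}}\le C\sum_am_a^{1+\beta}\le CE\,m(U)^\beta .
\]
Hence $n(\frac14;B')\le CE\,m(U)^\beta$.

By Steps 2 and 3, $U^{1/2}\bR U^{1/2}$ is the sum of $U^{1/2}\bG U^{1/2}$, $B'$, and a compact operator of norm less than $1/4$. The lemma follows from \eqref{KyFan}, \eqref{step1} and Step 4.
\end{proof}

\subsection{A translation identity and nonexistence}

The coefficient $Q(x)=2+\arctan x_1$ is bounded and superscaled. The following proposition, which is not used later, shows that it admits no nontrivial standing wave. So the assumption involving $\Gamma$ cannot be removed from Theorem~\ref{T3}.

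\begin{proposition}\label{nonex}
Let $p_*<p\le2^*$ and $0\le Q\in W^{1,\infty}(\R^N)$. Every standing wave satisfies $\int\partial_1Q\,|u|^p\,dx=0$. In particular, $u\equiv0$ if $\partial_1Q>0$ a.e.
\end{proposition}

\begin{proof}
Let $f=Q|u|^{p-2}u$, so that $u=\bR f$. Since $\bR$ is symmetric and commutes with translations, the function $t\mapsto\int f(x)u(x+te_1)\,dx$ is even. It is differentiable because $u\in W^{1,p}(\R^N)$. Its derivative at $t=0$ is $\int f\,\partial_1u\,dx=-\frac1p\int\partial_1Q\,|u|^p\,dx$, which must therefore vanish.
\end{proof}

\section{The nonlinear eigenvalue problem}\label{S3}

We recall the definition of the index from \cite{FR}. Let $Y\ne\emptyset$ be a symmetric subset of a Banach space, with $0\notin Y$. Let $\omega\in H^1(Y/\Z_2;\Z_2)$ be the characteristic class of the double cover $Y\to Y/\Z_2$, in Alexander--Spanier cohomology. Then
\[
i(Y)=\sup\{k\ge1:\omega^{k-1}\ne0\}.
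\]
If there is an odd continuous map $Y\to Y'$, then $i(Y)\le i(Y')$. The unit sphere of a $k$-dimensional space has index $k$.

The sequence $(\lambda_k)$ is nondecreasing. Since $\langle Kv,v\rangle\le C\|v\|_{p'}^2$, we have
\begin{equation}\label{lambda1}
\lambda_1\ge c>0 .
\end{equation}

\subsection{Upper bounds by scaling}

We test \eqref{lambdak} with wave packets dilated to size $L$, whose frequencies lie just outside the unit sphere. There are about $L^{N-1}$ of them.

\begin{lemma}\label{test}
Let $A$ be a periodic set of positive measure. There are $L_0,c,C>0$, depending only on $N$, $p$ and $A$, such that for every $A$-admissible pair $(\theta,L)$ with $L\ge L_0$,
\[
\lambda_k\le C\,\theta^{-2/p}L^{(N-q)/q}\qquad\text{for all }k\le cL^{N-1}.
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on $A$, but only through its period lattice and its density. We may therefore translate $Q$ and $A$ and assume that $x_0=0$ in Definition~\ref{adm}. Let $\chi$ be the multiple of the indicator function of $A$ that has mean value $1$. Then
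\[
\chi-1=\sum_{\nu\in\mathcal L\setminus\{0\}}c_\nu e^{i\nu\cdot x},
\]
where $\mathcal L$ is the dual lattice.

\emph{Step 1: a nonresonant direction.} Choose a unit vector $\xi_0$ with $|\xi_0+\nu|\ne1$ for all $\nu\in\mathcal L\setminus\{0\}$. This only excludes finitely many hyperplanes. Then choose $\delta\in(0,\frac12)$ so that, with $D=\overline{B_\delta(\xi_0)}\cup\overline{B_\delta(-\xi_0)}$, each set $D+\nu$ with $\nu\in\mathcal L\setminus\{0\}$ is at distance at least $\delta$ from the unit sphere.

Let $h$ be a real Schwartz function whose Fourier transform is supported in $D$. Then $(\chi-1)h\in L^2\cap L^{p'}$, and its Fourier transform is supported where $\big||\xi|^2-1\big|\ge\delta$. By \eqref{LAP} and Plancherel's theorem, $\|\bR((\chi-1)h)\|_2\le C\|h\|_2$. Hence
\begin{equation}\label{homog}
\big|\langle\bR(\chi h),\chi h\rangle-\langle\bR h,h\rangle\big|=\big|\langle\bR((\chi-1)h),(\chi+1)h\rangle\big|\le C\|h\|_2^2 .
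\end{equation}

\emph{Step 2: wave packets.} Let
\[
\Xi=\Big\{\xi\in\frac{2\pi}L\Z^N\cap B_{\delta/4}(\xi_0):\ 1+\frac1L\le|\xi|\le1+\frac{1+2\pi\sqrt N}L\Big\}.
\]
Every point of $\R^N$ is within distance $\pi\sqrt N/L$ of the lattice $\frac{2\pi}L\Z^N$. Apply this to the points $\big(1+\frac{1+\pi\sqrt N}L\big)\zeta$, where $\zeta$ is a unit vector in $B_{\delta/8}(\xi_0)$. For large $L$, we find that the balls of radius $C/L$ centred at the points of $\Xi$ cover a fixed spherical cap. Thus $\#\Xi\ge cL^{N-1}$.

Fix a real $\eta\in C_c^\infty((-1,1)^N)$ with $\sum_{j\in\Z^N}\eta^2(\cdot+j)=1$, and put $\eta_L=\eta(\cdot/L)$. For $a\in\R^\Xi$, with Euclidean norm $|a|$, set
\[
w(x)=\sum_{\xi\in\Xi}a_\xi\cos(\xi\cdot x),\qquad g=\eta_Lw,\qquad f=(-\Delta-1)g .
\]
The cosines are $L\Z^N$-periodic and orthogonal on $[0,L]^N$. Moreover, $\int\eta_L^2F=\int_{[0,L]^N}F$ for every continuous $L\Z^N$-periodic function $F$. Since $g\in C_c^\infty(\R^N)$, we have $\bR f=g$. An integration by parts gives
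\begin{equation}\label{form}
\begin{aligned}
\langle\bR f,f\rangle&=\int\eta_L^2\,w\,(-\Delta-1)w\,dx+\int|\nabla\eta_L|^2w^2\,dx\\
&\ge\frac{L^N}2\sum_{\xi\in\Xi}(|\xi|^2-1)a_\xi^2\ \ge\ L^{N-1}|a|^2 .
\end{aligned}
\end{equation}
We also have $f=\eta_L(-\Delta-1)w-2\nabla\eta_L\cdot\nabla w-w\Delta\eta_L$, and $f$ is supported in $(-L,L)^N$. Since $|\xi|^2-1\le C/L$ on $\Xi$, orthogonality and H\"older's inequality give
\begin{equation}\label{norms}
\|f\|_2\le CL^{\frac N2-1}|a|,\qquad\|f\|_{p'}\le CL^{\frac N{p'}-1}|a| .
\end{equation}

\emph{Step 3: restriction to $A$.} Let $\varphi$ be a smooth even function with $0\le\varphi\le1$, supported in $D$ and equal to $1$ on $B_{\delta/2}(\pm\xi_0)$. Define $h$ by $\hat h=\varphi\hat f$, so that $\|h\|_2\le\|f\|_2$.

The Fourier transform of $\eta_Le^{\pm i\xi\cdot x}$ is $L^N\hat\eta(L(\,\cdot\mp\xi))$. For $\xi\in\Xi$, the support of $1-\varphi$ is at distance at least $\delta/4$ from $\pm\xi$. So each Schwartz seminorm of $(1-\varphi)L^N\hat\eta(L(\,\cdot\mp\xi))$ decays faster than any power of $L$, uniformly in $\xi\in\Xi$. As $\#\Xi\le CL^N$, this yields
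\[
\|f-h\|_{p'}\le CL^{-N}|a| .
\]
By \eqref{norms} and the boundedness of $\bR:L^{p'}\to L^p$, replacing $h$ by $f$ changes both $\langle\bR h,h\rangle$ and $\langle\bR(\chi h),\chi h\rangle$ by at most $C|a|^2$. Combining this with \eqref{homog}, \eqref{form} and \eqref{norms}, we get, for large $L$,
\[
\langle\bR(\chi f),\chi f\rangle\ge\big(L^{N-1}-CL^{N-2}-C\big)|a|^2\ge\tfrac12L^{N-1}|a|^2 .
\]

\emph{Step 4: conclusion.} The function $\chi f$ vanishes outside $A\cap(-L,L)^N$, and $S\ge\theta^{1/p}$ on that set. Let $v=\chi f/S$ there and $v=0$ elsewhere. Then $v$ depends linearly on $a$, and
\[
\langle Kv,v\rangle\ge\tfrac12L^{N-1}|a|^2,\qquad\|v\|_{p'}^2\le C\theta^{-2/p}L^{\frac{2N}{p'}-2}|a|^2 .
\]
These functions $v$ form a space of dimension $\#\Xi$ on which $\langle Kv,v\rangle$ is positive definite. Its intersection with $\cM$ is therefore a compact symmetric set of index $\#\Xi$. On this set
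\[
\|v\|_{p'}^2\le C\theta^{-2/p}L^{\frac{2N}{p'}-N-1},
\]
and $\frac{2N}{p'}-N-1=\frac{N-q}q$.
\end{proof}

\subsection{Approximate eigenfunctions}

The functional $\Phi$ is not of class $C^2$, and it does not satisfy the Palais--Smale condition in general. We therefore discretize the problem and regularize the norm. We also cut off the coefficient slowly, so that no boundary appears after translation.

Let
\[
\zeta_n(x)=(1-|x|/n)_+,\qquad S_n=\zeta_nS,\qquad K_nv=S_n\bR(S_nv).
\]
Divide $\Lambda_n=[-n,n)^N$ into cubes of side $1/n$. Let $X_n$ be the space of functions that are constant on each of these cubes and vanish outside $\Lambda_n$. Let $P_n$ be the projection onto $X_n$ given by averaging over the cubes. It is symmetric, it is a contraction on every $L^s$, and $P_nv\to v$ in $L^{p'}$ for each $v\in L^{p'}$.

\begin{proposition}\label{approx}
Let $k\ge2$ and $\lambda>\lambda_k$. For all large $n$ there are $v_n\in X_n$ and $\varepsilon_n>0$, with $\varepsilon_n\to0$, such that the functions
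\[
\rho_n=(v_n^2+\varepsilon_n^2)^{1/2}\,\mathbf 1_{\Lambda_n},\qquad U_n=(p-1)S_n^2\,\rho_n^{2-p'}
\]
have the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\rho_n^{p'-2}v_n=P_nK_nv_n$ in $\Lambda_n$;
\item $\int\rho_n^{p'}\,dx\le\lambda^q$, and hence $\int U_n^q\,dx\le(p-1)^q\lambda^q$;
\item $\cN(U_n)\ge k-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta_n=n^{-N-1}$ and
\[
\cM_n=\{v\in X_n:\langle K_nv,v\rangle=1\},\qquad I_n(v)=\int_{\Lambda_n}(v^2+\delta_n^2)^{p'/2}\,dx .
\]
The function $I_n$ is smooth, even and coercive on $X_n$. Since $p'<2$,
\[
I_n(v)\le\|v\|_{p'}^{p'}+\delta_n^{p'}|\Lambda_n|,\qquad\text{and}\qquad\delta_n^{p'}|\Lambda_n|\to0 .
\]

Choose $Y\in\mathcal F_k$ with $\max_Y\|v\|_{p'}^2<\lambda$. As $Y$ is compact, $\zeta_nP_nv\to v$ in $L^{p'}$ uniformly on $Y$. So $\langle K_nP_nv,P_nv\rangle\to1$ uniformly on $Y$. For large $n$, the odd continuous map
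\[
v\mapsto\langle K_nP_nv,P_nv\rangle^{-1/2}P_nv
\]
therefore sends $Y$ onto a compact symmetric subset of $\cM_n\cap\{I_n<\lambda^{p'/2}\}$ of index at least $k$.

By Lemma~\ref{morse}, the restriction of $I_n$ to $\cM_n$ has a critical point $z$ with $I_n(z)\le\lambda^{p'/2}$ whose Hessian is nonpositive on a subspace $Z\subset X_n$ of dimension $k-1$. Write $\varrho=(z^2+\delta_n^2)^{1/2}$ in $\Lambda_n$. The function $\varrho^{p'-2}z$ belongs to $X_n$, so the Lagrange multiplier rule reads
\[
\varrho^{p'-2}z=\mu P_nK_nz\ \text{ in }\Lambda_n,\qquad\mu=\int_{\Lambda_n}\varrho^{p'-2}z^2\,dx\in(0,\lambda^{p'/2}].
\]
The second derivative of $t\mapsto\frac1{p'}(t^2+\delta_n^2)^{p'/2}$ at $t=z$ equals
\[
\varrho^{p'-4}\big((p'-1)z^2+\delta_n^2\big)\ge(p'-1)\varrho^{p'-2}.
\]
Since $p'-1=1/(p-1)$, the condition on the Hessian implies
\[
\frac1{p-1}\int_{\Lambda_n}\varrho^{p'-2}\phi^2\,dx\le\mu\langle K_n\phi,\phi\rangle\qquad\text{for all }\phi\in Z .
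\]

Now set $t=\mu^{1/(2-p')}$, $v_n=tz$ and $\varepsilon_n=t\delta_n$. Then $\varepsilon_n\to0$, $\rho_n=t\varrho$ and $\rho_n^{p'-2}=\mu^{-1}\varrho^{p'-2}$ in $\Lambda_n$. This gives (i). Since $(2-p')q=p'$ and $\frac{p'}2(q+1)=q$, we have
\[
\int\rho_n^{p'}\,dx=\mu^qI_n(z)\le\lambda^q,\qquad U_n^q=(p-1)^qS_n^{2q}\rho_n^{p'} .
\]
This gives (ii).

Finally, for $\phi\in Z$ put $\psi=(p-1)^{-1/2}\rho_n^{(p'-2)/2}\phi$ in $\Lambda_n$ and $\psi=0$ elsewhere. Then $S_n\phi=U_n^{1/2}\psi$, and the inequality on $Z$ becomes
\[
\|\psi\|_2^2\le\langle U_n^{1/2}\bR\,U_n^{1/2}\psi,\psi\rangle .
\]
These functions $\psi$ form a space of dimension $k-1$, so (iii) follows from the min--max principle.
\end{proof}

\begin{corollary}\label{lower}
We have $\lambda_k\ge ck^{1/\alpha}$ for all $k\ge1$.
\end{corollary}

\begin{proof}
For $k=1$ this is \eqref{lambda1}. For $k\ge2$, Proposition~\ref{approx} and \eqref{global} give $k-1\le C\lambda^\alpha$ for every $\lambda>\lambda_k$.
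\end{proof}

\section{Proof of the main theorems}\label{S4}

We first show that a level whose energy is small compared with its index produces a standing wave. The theorems then follow from Lemma~\ref{test}.

\subsection{Solutions from levels of large index}

\begin{proposition}\label{criterion}
Assume \eqref{H}. There is $C_0=C_0(N,p)$ such that, whenever $k\ge C_0\lambda_k^q$, there is a standing wave $u$ with
\[
C_0^{-1}\Big(\frac k{\lambda_k^q}\Big)^{1/\beta}\le\cE(u)\le(2\lambda_k)^q .
\]
\end{proposition}

\begin{proof}
Put $\lambda=2\lambda_k$ and $E=(p-1)^q\lambda^q$. Let $C_1$, $r$ and $M$ be given by Lemma~\ref{count}. By \eqref{lambda1} we can choose $C_0$ so that the assumption implies $k\ge2$ and $k\ge4C_1E$. Let $v_n$, $\varepsilon_n$, $\rho_n$ and $U_n$ be as in Proposition~\ref{approx}.

\emph{Step 1: choice of centres.} We have $k/2\le\cN(U_n)\le C_1E(1+m(U_n)^\beta)$, so $m(U_n)^\beta\ge k/(4C_1E)$. Hence there are $y_n\in\R^N$ with
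\begin{equation}\label{mass}
\int_{B_r(y_n)}\min\{U_n,M\}^q\,dx\ge m:=\frac12\Big(\frac k{4C_1E}\Big)^{1/\beta}.
\end{equation}
Since $U_n^q=(p-1)^qS_n^{2q}\rho_n^{p'}$, it follows that
\[
m\le E\,\|\zeta_nS\|_{L^\infty(B_r(y_n))}^{2q}.
\]
Both $\zeta_n$ and $S$ are at most $1$, so the essential supremum of each on $B_r(y_n)$ is bounded away from zero. By \eqref{H}, $\dist(y_n,\Gamma)$ is bounded. After enlarging $r$, we may assume that \eqref{mass} holds with $y_n\in\Gamma$.

The function $\zeta_n$ has Lipschitz constant $1/n$. Along a subsequence, therefore,
\[
\zeta_n(\cdot+y_n)\to\tau\in(0,1]\quad\text{locally uniformly}.
\]
Since $\tau>0$, every ball is contained in $\Lambda_n-y_n$ for large $n$. We use a tilde to denote translation by $y_n$, as in $\tilde v_n=v_n(\cdot+y_n)$. Note that $S$ is not changed by these translations.

\emph{Step 2: passage to the limit.} Since $|v_n|\le\rho_n$, we may assume that $\tilde v_n\rightharpoonup v$ in $L^{p'}$, with $\|v\|_{p'}^{p'}\le\lambda^q$. Then $f_n:=\tilde\zeta_nS\tilde v_n\rightharpoonup\tau Sv$ in $L^{p'}$, and
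\[
w_n:=\bR f_n\rightharpoonup w:=\bR(\tau Sv)\quad\text{in }L^p .
\]
The sequence $-\Delta w_n=w_n+f_n$ is bounded in $L^{p'}_{\rm loc}$. So $(w_n)$ is bounded in $W^{2,p'}_{\rm loc}$, and $w_n\to w$ in $L^1_{\rm loc}$. Consequently $\tilde\zeta_nSw_n\to\tau Sw$ in $L^1_{\rm loc}$.

Let $\tilde P_n$ denote averaging over the translated cubes. These operators are $L^1$-contractions, and the cubes have side $1/n$. Approximating $\tau Sw$ locally by continuous functions, we obtain $\tilde P_n(\tilde\zeta_nSw_n)\to\tau Sw$ in $L^1_{\rm loc}$. By Proposition~\ref{approx}(i), along a further subsequence,
\[
(\tilde v_n^2+\varepsilon_n^2)^{\frac{p'-2}2}\,\tilde v_n\to\tau Sw\quad\text{a.e.}
\]
The function $(t,\varepsilon)\mapsto(t^2+\varepsilon^2)^{(p'-2)/2}t$ extends continuously to $\R\times[0,1]$. Its modulus tends to infinity with $|t|$, uniformly in $\varepsilon$. For $\varepsilon=0$ it is the inverse of $s\mapsto|s|^{p-2}s$. It follows that $\tilde v_n$ converges a.e., necessarily to its weak limit $v$, and that
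\[
v=(\tau S)^{p-1}|w|^{p-2}w .
\]
Thus $w=\bR(\tau^pQ|w|^{p-2}w)$. Since $q(p-2)=p$, the function $u=\tau^qw$ satisfies \eqref{SW}.

\emph{Step 3: the energy.} As $\tau\le1$ and $q>1$,
\[
\cE(u)=\tau^{qp}\int S^p|w|^p\,dx=\tau^{(q-1)p}\,\|v\|_{p'}^{p'}\le\lambda^q .
\]
For the lower bound, note that $\tilde\rho_n\to|v|$ a.e. Hence
\[
\tilde U_n\to(p-1)\tau^2S^2|v|^{2-p'}=(p-1)\,Q|u|^{p-2}\quad\text{a.e.}
\]
We apply the dominated convergence theorem in \eqref{mass} and use $Q^q\le Q$. This gives
\[
m\le(p-1)^q\int_{B_r(0)}Q^q|u|^p\,dx\le(p-1)^q\,\cE(u).
\]
The proposition follows after enlarging $C_0$.
\end{proof}

\begin{proposition}\label{window}
Assume \eqref{H}, and let $A$ be a periodic set of positive measure. There is $C_A>1$, depending only on $N$, $p$ and $A$, such that for every $A$-admissible pair $(\theta,L)$ with $\theta L\ge C_A$ there is a standing wave $u$ with
\[
C_A^{-1}(\theta L)^{N-q}\le\cE(u)\le C_A\,\theta^{1-q}L^{N-q}.
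\]
\end{proposition}

\begin{proof}
Here the constants may depend on $A$. Since $\theta\le1$, we have $L\ge C_A$. If $C_A$ is large, Lemma~\ref{test} and the identity $2q/p=q-1$ provide an integer $k\ge cL^{N-1}$ with
\[
\lambda_k^q\le C\theta^{1-q}L^{N-q}.
\]
Therefore $k/\lambda_k^q\ge c(\theta L)^{q-1}$, which exceeds $C_0$ if $C_A$ is large. We conclude by Proposition~\ref{criterion}, because $(q-1)/\beta=N-q$.
\end{proof}

\subsection{Periodic coefficients}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
The set $A=\{Q\ge\frac12\}$ is periodic and has positive measure. The pair $(\frac12,L)$ is $A$-admissible for every $L>0$. By Proposition~\ref{window}, for every real $L\ge2C_A$ there is a standing wave $u$ with
\[
cL^{N-q}\le\cE(u)\le CL^{N-q},
\]
where $c$ and $C$ do not depend on $L$. Choosing $L$ so that $cL^{N-q}=E$ gives (i).

The lower bound in (ii) is Corollary~\ref{lower}. For the upper bound, apply Lemma~\ref{test} with $L$ equal to a large fixed multiple of $k^{1/(N-1)}$, and note that $\frac{N-q}{(N-1)q}=\frac1\alpha$.
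\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
Assumption \eqref{H} holds with $\Gamma$ equal to a period lattice of $Q$. Apply Theorem~\ref{T2}(i) with $p=2^*$ and let $E\to\infty$.
\end{proof}

\subsection{Nonperiodic coefficients}

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
The property of being superscaled is preserved by \eqref{normalize}. Choose $A$ and $A$-admissible pairs $(\theta_n,L_n)$ with $\theta_nL_n\to\infty$. For large $n$, Proposition~\ref{window} gives standing waves $u_n$ with
\[
\cE(u_n)\ge C_A^{-1}(\theta_nL_n)^{N-q}\to\infty. \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C4}}]
We may assume that the vertex of the cone is the origin. Then the cone contains a closed cube $x_1+[-1,1]^N$ that does not contain the origin, together with all its dilates $Lx_1+[-L,L]^N$. Let $\theta_L$ be the essential infimum of $Q$ on such a dilate. Since $|x|$ is comparable to $L$ there, the assumption gives $\theta_LL\to\infty$. Hence $Q$ is superscaled, with $A=\R^N$, and Theorem~\ref{T3} applies.
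\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T5}}]
Before normalization, we have $Q\ge\theta\|Q\|_\infty$ a.e. on a cube of side $2\ell$, for some $\theta,\ell>0$ that do not depend on $\kappa$. After the substitution \eqref{normalize}, the pair $(\theta,L)$ is $\R^N$-admissible for every $L\le\kappa\ell$.

For $A=\R^N$, the constant $C_A$ depends only on $N$ and $p$. So for every $L\in[C_A/\theta,\kappa\ell]$ the normalized problem has a standing wave with energy in $[cL^{N-q},CL^{N-q}]$, where $c$ and $C$ do not depend on $\kappa$. Let $L$ run through a geometric progression in this range, with a ratio so large that the energy intervals are disjoint. For large $\kappa$, this gives at least $c'\log\kappa$ pairs $\pm u$ with distinct positive energies.
\end{proof}

\section{Appendix}\label{S5}

The following lemma is a finite-dimensional form of the known lower bounds for the Morse index of min--max critical points; compare \cite{BL,Ta}. We include the proof because we need it without any nondegeneracy assumption.

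\begin{lemma}\label{morse}
Let $X$ be a finite-dimensional space, and let $\Sigma\subset X\setminus\{0\}$ be a smooth symmetric submanifold without boundary. Let $I:\Sigma\to\R$ be smooth and even, with compact sublevel sets. Suppose that $\{I<b\}$ contains a compact symmetric set $Y$ with $i(Y)\ge k$. Then $I$ has a critical point $z$ with $I(z)\le b$ whose Hessian is nonpositive on a subspace of $T_z\Sigma$ of dimension $k-1$.
\end{lemma}

\begin{proof}
We regard $I$ as a function on the manifold $\Sigma/\Z_2$. Morse functions are dense in the strong $C^2$ topology \cite[Chapter 6]{Hi}. So there are Morse functions $I_j$ on $\Sigma/\Z_2$ with $\sup|I_j-I|\le1/j$ that converge to $I$ in $C^2$ on compact sets. In particular, they have compact sublevel sets.

For large $j$, choose a regular value $b_j$ of $I_j$ with $\max_YI_j<b_j<b$, and let $D_j=\{I_j\le b_j\}\subset\Sigma/\Z_2$. The preimage of $D_j$ in $\Sigma$ contains $Y$, so its index is at least $k$. Hence $H^{k-1}(D_j;\Z_2)\ne0$.

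The compact manifold with boundary $D_j$ has the homotopy type of a CW complex with one cell of dimension $d$ for each critical point of $I_j$ in $D_j$ of Morse index $d$ \cite[Section 3]{Mi}. Therefore $I_j$ has a critical point $z_j\in D_j$ of Morse index $k-1$.

The points $z_j$ lie in the compact set $\{I\le b+1\}$. Along a subsequence they converge to a critical point of $I$ at which $I\le b$. In a chart around this point, a further subsequence of the negative eigenspaces of the Hessians converges to a subspace of dimension $k-1$. The Hessian of $I$ is nonpositive on this subspace. Lifting to $\Sigma$ completes the proof.
\end{proof}

\end{document}
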